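\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hb}{\overline{H}}

\begin{document}

\title[Hopf centers of connected Hopf algebras]
{Connected Hopf algebras of polynomial growth and their Hopf centers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H$ be a finitely generated connected Hopf algebra of finite
Gelfand--Kirillov dimension over an algebraically closed field of
characteristic $p>0$, and let $Z$ be its Hopf center. We prove that $H$
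is a free $Z$-module of finite rank if $H$ is positively graded, or
cocommutative, or a domain of dimension at most $2$. We also prove that
this property is preserved by extensions and by cocycle twists. These
results follow from a theorem valid for all such $H$: the primitive
elements of $H/HZ^+$ form a finite dimensional space.
\end{abstract}

\maketitle

\section{Introduction}

By a classical construction of Jacobson \cite{J}, the enveloping
algebra $U(\g)$ of a finite dimensional Lie algebra in characteristic
$p$ is a free module of finite rank over a central Hopf subalgebra. If
$\g$ is restricted, the corresponding quotient can be taken to be the
restricted enveloping algebra $u(\g)$. Much of the modular
representation theory of $\g$ rests on this fact. Now, $U(\g)$ is the
basic example of a connected Hopf algebra of polynomial growth (by
which we mean finitely generated and of finite Gelfand--Kirillov
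dimension). So it is natural to ask whether every such Hopf algebra in
characteristic $p$ has a \emph{large Hopf center}, i.e., is a finite
module over a central Hopf subalgebra.

The answer is known to be positive in several cases. For primitively
generated Hopf algebras it follows from the work of Passman and
Petrogradsky \cite{PP}. For Hopf algebras which are both graded and
cocommutative it is due to F\'elix, Halperin and Thomas
\cite{FHT1,FHT2}. Beyond the cocommutative case, Brown and Zhang
\cite{BZ} showed that iterated Hopf Ore extensions of the ground field
satisfy a polynomial identity. They deduced from a classification that
the two-step extensions have large Hopf centers, and asked about longer
ones.

In this note we show that either of the two hypotheses of F\'elix,
Halperin and Thomas suffices without the other. We also give a positive
answer for all domains of dimension at most $2$, with no assumption on
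their presentation, and show that all domains of dimension $3$ satisfy
a polynomial identity. Moreover, we prove that the property of having a
large Hopf center is preserved by extensions and cocycle twists, and
ascends from Hopf subalgebras of finite index. We do not answer the
question for arbitrary $H$; what remains is stated in Remark
\ref{open}.

All these results are derived from one theorem, which does hold for
arbitrary $H$. It says that the quotient $\Hb$ of $H$ by its Hopf center
has a finite dimensional space of primitive elements. To prove it, we
show that otherwise the growth condition would produce a central
primitive element of $\Hb$ which is not nilpotent. On the other hand,
any central primitive element of $\Hb$ has a lift to $H$ with a power in
the Hopf center, so it has to be nilpotent.

The paper is organized in the following way. Section 2 collects the
facts we need about connected Hopf algebras and Hopf centers. In
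Section 3 we study growth and finite dimensional Hopf subalgebras.
Section 4 contains the main results and derives all of them from the
first one, which is proved in Section 5.

\section{Connected Hopf algebras and Hopf centers}

We work over an algebraically closed field $k$ of characteristic $p>0$.
Our general references on Hopf algebras are \cite{Mo,Sw}. We will often
use the identity $\ad(x^p)=(\ad x)^p$, where $(\ad x)(y)=[x,y]=xy-yx$.

\subsection{Connected Hopf algebras}\label{conn}
Let $H$ be a Hopf algebra with coradical filtration
$H_0\subset H_1\subset\cdots$. It is \emph{connected} if $H_0=k$; we
assume this from now on. Hopf subalgebras and quotients of $H$ are
connected, and every subbialgebra of $H$ is a Hopf subalgebra. For
$h\in H^+:=\ker\eps$ put
$$
\delta(h):=\Delta(h)-h\ot 1-1\ot h .
$$
The kernel of $\delta$ is the restricted Lie algebra $P(H)$ of
primitive elements. We have
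$\delta(H_n^+)\subset H_{n-1}^+\ot H_{n-1}^+$, which has three
consequences.

First, if $P(H)$ is finite dimensional then so is each $H_n$. Second,
if $K\ne H$ is a Hopf subalgebra then there is $x\in H^+\setminus K$
with $\delta(x)\in K\ot K$. For any such $x$, the algebra
$K\langle x\rangle$ generated by $K$ and $x$ is a Hopf subalgebra.
Third, if $H$ is finitely generated then it is generated by a finite
dimensional subcoalgebra $C$, and $C^+$ has a basis $x_1,\dots,x_r$
with
\begin{equation}\label{tri}
\delta(x_i)\in\sum_{j,l<i}k\,x_j\ot x_l .
\end{equation}

The subalgebra generated by $P(H)$ is the restricted enveloping algebra
$u(P(H))$ (\cite{MM}; \cite{Sw}, Section 13.2). Thus, by the PBW
theorem, ordered monomials with exponents less than $p$ in linearly
independent primitive elements are linearly independent. Also, if $H$
is finite dimensional then $\dim H$ is a power of $p$ (see \cite{W},
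Section 2).

\subsection{Hopf subalgebras and quotients}
The following theorem holds for all pointed Hopf algebras (see
\cite{R,T,Ma,Sc}).

\begin{theorem}\label{free}
Let $A$ be a Hopf subalgebra of $H$.

(i) $H$ is free as a left and as a right $A$-module, and $A$ is
determined by the left ideal $HA^+$.

(ii) Suppose that $A$ is normal. Let $\pi:H\to Q:=H/HA^+$ be the
projection, and let $\rho:=(\id\ot\pi)\Delta$. Then
$A=\{h\in H\mid \rho(h)=h\ot 1\}$, and $H\cong A\ot Q$ as a right
$Q$-comodule. In particular, $H$ is an injective $Q$-comodule.
\end{theorem}

In the situation of (ii), let $B\supset A$ be another Hopf subalgebra.
Since $H$ is faithfully flat over $B$, we have $B\cap HA^+=BA^+$.
Therefore
\begin{equation}\label{rank}
\operatorname{rank}_A B=\dim\pi(B).
\end{equation}

\begin{lemma}\label{lift}
In the situation of Theorem \ref{free}(ii), for every $u\in P(Q)$ there
is $y\in H^+$ such that
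$$
\pi(y)=u,\qquad \rho(y)=y\ot 1+1\ot u,\qquad
\Delta(y)-1\ot y\in H\ot A .
$$
\end{lemma}

\begin{proof}
By injectivity, the inclusion $k\to H$ extends to a comodule map
$k+ku\to H$. The image $y$ of $u$ satisfies the second condition.
Subtracting a scalar, we may assume that $\eps(y)=0$, and then applying
$\eps\ot\id$ gives the first condition. For $t:=\Delta(y)-1\ot y$ we
have
$$
(\id\ot\rho)(t)=(\Delta\ot\id)\rho(y)-1\ot\rho(y)=t\ot 1,
$$
which gives the third one.
\end{proof}

\subsection{The Hopf center}
The \emph{Hopf center} $Z$ of $H$ is its largest central Hopf
subalgebra \cite{A}. We write $\Hb:=H/HZ^+$, and denote the projection
by $\pi:H\to\Hb$.

\begin{definition}
The Hopf center is \emph{large} if $H$ is a finitely generated
$Z$-module.
\end{definition}

By \eqref{rank}, the Hopf center is large if and only if $\Hb$ is finite
dimensional. In this case $H$ is a free $Z$-module whose rank is a
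power of $p$, and $H$ satisfies a polynomial identity.

The next lemma is essentially contained in \cite{CK}.

\begin{lemma}\label{coideal}
Let $N$ be a subspace of the center of $H$ with
$\Delta(N)\subset H\ot N$. Then $N\subset Z$.
\end{lemma}

\begin{proof}
Choose a basis $n_i$ of $N$ and write
$\Delta(n_i)=\sum_j c_{ij}\ot n_j$. This element commutes with
$\Delta(H)$ and with $1\ot H$. As
$h\ot 1=\sum\Delta(h_{(1)})(1\ot S(h_{(2)}))$, it also commutes with
$H\ot 1$. So the $c_{ij}$ are central. They span a subcoalgebra
containing $N$, and this subcoalgebra generates a central Hopf
subalgebra.
\end{proof}

\subsection{Cocycle twists}\label{twists}
Let $\sigma:H\ot H\to k$ be a normalized Hopf $2$-cocycle. The twist
$H^\sigma$ is the Hopf algebra with the same coalgebra structure as $H$
and the product
$$
a*b=\sum\sigma(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}\,
\sigma^{-1}(a_{(3)},b_{(3)})
$$
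(see \cite{Do}). The original product is expressed through $*$ by the
same formula with $\sigma$ and $\sigma^{-1}$ interchanged. Hence
$D*E=DE$ for any subcoalgebras $D,E$. In particular, $H$ and $H^\sigma$
have the same Hopf subalgebras (as subspaces), the same generating
subcoalgebras, and the same growth.

\section{Growth and finite dimensional Hopf subalgebras}

We say that $H$ has \emph{polynomial growth} if it is finitely
generated and its Gelfand--Kirillov dimension $\GK H$ is finite. We
begin with a counting argument familiar from the theory of enveloping
algebras \cite{Sm,PP}.

\begin{lemma}\label{count}
Let $W\subset P(H)$ be a finite dimensional subspace which generates an
infinite dimensional Lie algebra (under the bracket alone). Then
$\dim (k+W)^{m^2}\ge 2^m$ for all $m\ge 1$.
\end{lemma}

\begin{proof}
Put $W_0=0$, $W_1=W$, and $W_{j+1}=W_j+[W,W_j]$ for $j\ge 1$. If
$W_{j+1}=W_j$ then $W_j$ is the Lie algebra generated by $W$. So the
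sequence is strictly increasing, and we can choose
$c_j\in W_j\setminus W_{j-1}$. These are linearly independent primitive
elements, and $c_j\in(k+W)^j$. The $2^m$ products
$c_{j_1}\cdots c_{j_s}$ with $j_1<\dots<j_s\le m$ lie in $(k+W)^{m^2}$,
and they are linearly independent by the PBW theorem.
\end{proof}

\begin{proposition}\label{noeth}
Let $H$ be a connected Hopf algebra generated by a finite dimensional
subcoalgebra $C$. Then either there is $c>0$ such that
$\dim C^n\ge e^{c\sqrt n}$ for all large $n$, or $H$ is noetherian and
has polynomial growth.
\end{proposition}

\begin{proof}
Choose $x_1,\dots,x_r$ as in \eqref{tri}, and give $x_i$ the weight
$3^i$. Let $F_n$ be the span of the words in the $x_i$ of weight at
most $n$. Then $F_n\subset C^n\subset F_{3^rn}$. Since $3^j+3^l<3^i$
for $j,l<i$, the $F_n$ form a bialgebra filtration. The associated
graded bialgebra $G$ is connected, and it is generated by the classes
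$\xi_i\in F_{3^i}/F_{3^i-1}$ of the $x_i$, which are primitive. Let
$L\subset G$ be the Lie algebra generated by the $\xi_i$.

If $L$ is infinite dimensional then Lemma \ref{count}, applied to $G$,
gives $\dim F_{3^rm^2}\ge 2^m$. So the first alternative holds.

Suppose that $L$ has a finite homogeneous basis $y_1,\dots,y_s$. As $L$
is positively graded, there is a power $q$ of $p$ such that
$(\ad y_i)^q$ vanishes on $L$ for all $i$. Then the $y_i^q$ are central
in $G$. Since $G$ is spanned by the ordered monomials in the $y_i$, it
is a finite module over $k[y_1^q,\dots,y_s^q]$. Thus $G$ is noetherian
and $\dim F_n$ is bounded by a polynomial in $n$. This gives the second
alternative.
\end{proof}

By Proposition \ref{noeth} and Theorem \ref{free}(i), a connected Hopf
algebra of polynomial growth satisfies the \emph{ascending chain
condition on Hopf subalgebras}. Hence its Hopf subalgebras are finitely
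generated, so they too have polynomial growth.

The following lemma is our tool for enlarging finite dimensional Hopf
subalgebras.

\begin{lemma}\label{step}
Let $B$ be a connected Hopf algebra with $\dim P(B)<\infty$, and let
$K\subset B$ be a finite dimensional Hopf subalgebra. Then the space
$$
X(K):=\{x\in B^+\mid \delta(x)\in K\ot K\}
$$
is finite dimensional. If $x\in X(K)$ and $[x,K]\subset K$, then
$K\langle x\rangle$ is finite dimensional.
\end{lemma}

\begin{proof}
The first claim holds because $\delta$ embeds $X(K)/P(B)$ into
$K\ot K$.

For the second one, put $x':=x\ot 1+1\ot x$ and $f:=\delta(x)$. Then
$\ad x'$ preserves $K\ot K$. By Jacobson's formula,
$(x'+f)^p-(x')^p-f^p$ is a linear combination of Lie monomials in $x'$
and $f$, each of which involves $f$. Therefore
$\delta(x^p)=(x'+f)^p-(x')^p$ lies in $K\ot K$. Also
$[x^p,K]\subset K$, so we can repeat the argument. We conclude that
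$x^{p^i}\in X(K)$ for all $i$, so $x$ is algebraic over $k$. It remains
to note that $K\langle x\rangle=\sum_iKx^i$.
\end{proof}

\begin{lemma}\label{image}
Let $H$ be a finitely generated connected Hopf algebra with a large
Hopf center, and let $\sigma$ be a normalized Hopf $2$-cocycle on $H$
(possibly trivial). Let $B$ be a connected Hopf algebra with
$\dim P(B)<\infty$. Then every Hopf algebra map $\psi:H^\sigma\to B$
has a finite dimensional image.
\end{lemma}

\begin{proof}
By the Artin--Tate lemma, the Hopf center $Z$ of $H$ is finitely
generated. Choose generators $x_1,\dots,x_r$ of $Z$ satisfying
\eqref{tri}, and consider the Hopf subalgebras $Z_i:=k[x_1,\dots,x_i]$.
We have
$$
(\Delta\ot\id)\Delta(x_i)-1\ot x_i\ot 1\in H\ot Z_{i-1}\ot H .
$$
So for $b\in Z_{i-1}$ both $x_i*b$ and $b*x_i$ lie in $x_ib+Z_{i-1}$,
and their difference lies in $Z_{i-1}$ (cf.\ \cite{G} for
characteristic zero). Applying Lemma \ref{step} to $K=\psi(Z_{i-1})$
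and $x=\psi(x_i)$, we see by induction on $i$ that $\psi(Z)$ is finite
dimensional. Finally, $H=ZD=Z*D$ for some finite dimensional
subcoalgebra $D$, so the image of $\psi$ is $\psi(Z)\psi(D)$.
\end{proof}

\section{Main results}

In this section $H$ is a connected Hopf algebra of polynomial growth,
with Hopf center $Z$. Everything below rests on the following theorem,
whose proof we postpone until Section 5.

\begin{theorem}\label{main1}
The space $P(\Hb)$ is finite dimensional.
\end{theorem}

Call $H$ \emph{positively graded} if it has a Hopf algebra grading
$H=\bigoplus_{n\ge 0}H(n)$ with $H(0)=k$.

\begin{theorem}\label{main2}
If $H$ is positively graded or cocommutative, then its Hopf center is
large.
\end{theorem}

\begin{proof}
Put $B:=\Hb$. It has polynomial growth, and $d:=\dim P(B)$ is finite by
Theorem \ref{main1}. We must show that $B$ is finite dimensional.

Suppose first that $H$ is positively graded. The Hopf center is stable
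under the corresponding action of $k^\times$, so it is a graded
subspace, and $B$ is positively graded. By the ascending chain
condition, $B$ has a maximal finite dimensional graded Hopf subalgebra
$K$. Assume that $K\ne B$. Then $X(K)$ is a finite dimensional graded
space which is not contained in $K$. Let $x$ be a homogeneous element
of $X(K)\setminus K$ of the largest possible degree.

We claim that $[x,b]\in K$ for every homogeneous $b\in K^+$, and argue
by induction on the degree of $b$. We have
\begin{equation}\label{bracket}
\delta([x,b])=[x\ot 1+1\ot x,\delta(b)]+[\delta(x),\Delta(b)].
\end{equation}
The second term lies in $K\ot K$. So does the first, since the tensor
factors of $\delta(b)$ are elements of $K^+$ of smaller degree than
$b$. Thus $[x,b]\in X(K)$. Its degree exceeds that of $x$, so
$[x,b]\in K$, as claimed. Now Lemma \ref{step} shows that
$K\langle x\rangle$ is finite dimensional, which contradicts the choice
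of $K$.

Suppose next that $H$ is cocommutative. Then $B^*$ is a commutative
algebra; let $\mathfrak m:=\{\phi\in B^*\mid\phi(1)=0\}$. Recall that a
cocommutative coalgebra carries the Verschiebung $V$, a $p^{-1}$-linear
endomorphism defined by $\phi(Vb)^p=\phi^p(b)$ for all functionals
$\phi$. It is functorial and compatible with tensor products. Since the
multiplication of $B$ is a coalgebra map, $V$ is a ring endomorphism of
$B$.

Choose $n$ such that $B_n$ generates $B$, and let $q=p^s>n$. As
$\mathfrak m^{n+1}$ annihilates $B_n$, we have
$\phi(V^sb)^q=\phi^q(b)=0$ for $b\in B_n$ and $\phi\in\mathfrak m$.
Hence $V^s(B_n)\subset k$, and so $V^s(B)\subset k$. This means that
$\phi^q=0$ for all $\phi\in\mathfrak m$. For each $N\ge 1$ the algebra
$B_N^*$ is a finite dimensional local quotient of $B^*$ with cotangent
space $P(B)^*$. So it is generated by $d$ commuting elements whose
$q$-th powers vanish. Thus $\dim B_N\le q^d$ for all $N$, and
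$\dim B\le q^d$.
\end{proof}

Further examples are provided by the next theorem.

\begin{theorem}\label{main3}
The Hopf center of $H$ is large in each of the following cases.

(i) $H$ is a cocycle twist of a Hopf algebra with a large Hopf center.

(ii) $H$ is a finite module over a Hopf subalgebra $A$ with a large
Hopf center.

(iii) $H$ has a normal Hopf subalgebra $A$ such that $A$ and $H/HA^+$
have large Hopf centers.
\end{theorem}

\begin{proof}
All the Hopf algebras in the statement are connected and finitely
generated. By Theorem \ref{main1}, Lemma \ref{image} applies to maps
with target $\Hb$. In case (i) it shows that $\Hb=\pi(H)$ is finite
dimensional. In cases (ii) and (iii) it shows that $K:=\pi(A)$ is
finite dimensional, which proves (ii).

In case (iii), $K$ is normal in $\Hb$, and $B:=\Hb/\Hb K^+$ is a
quotient of $H/HA^+$. Choose $n$ with $K\subset\Hb_n$. By Lemma
\ref{lift}, every element of $P(B)$ is the image of some $y\in\Hb$ with
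$\Delta(y)\in\Hb_0\ot\Hb+\Hb\ot\Hb_n$, i.e., of some $y\in\Hb_{n+1}$.
The space $\Hb_{n+1}$ is finite dimensional, hence so is $P(B)$. By
Lemma \ref{image}, $B$ is finite dimensional, and
$\dim\Hb=\dim K\cdot\dim B<\infty$.
\end{proof}

Finally, we consider domains.

\begin{theorem}\label{main4}
Suppose that $H$ is a domain. If $\GK H\le 2$ then the Hopf center of
$H$ is large. If $\GK H\le 3$ then $H$ satisfies a polynomial identity.
\end{theorem}

\begin{proof}
Assume that $\Hb$ is infinite dimensional. We will show that
\begin{equation}\label{ineq}
\GK Z\ge 2,\qquad \GK H\ge\GK Z+1 .
\end{equation}
This implies the first statement. It also implies the second, because
by \cite{SZ} the center of a finitely generated Ore domain $R$ with no
polynomial identity has Gelfand--Kirillov dimension at most $\GK R-2$.

The Hopf subalgebra generated by $Z$ and $P(H)$ is mapped by $\pi$ into
$u(P(\Hb))$, which is finite dimensional by Theorem \ref{main1}. So we
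can choose a Hopf subalgebra $A$ which is maximal among those that
contain $Z$ and $P(H)$ and have a finite dimensional image in $\Hb$.
Then $A\ne H$, and $A$ is a finite $Z$-module by \eqref{rank}.

Suppose that $\GK Z\le 1$. The ring of fractions of $A$ is a finite
dimensional division algebra over the field of fractions of $Z$, so it
is commutative by Tsen's theorem. Thus $A$ is the algebra of functions
on a smooth connected unipotent group of dimension at most $1$. As
$P(H)\ne 0$, we get $A=k[b]$ with $b$ primitive. Choose
$x\in H^+\setminus A$ with $\delta(x)\in A\ot A$. Formula
\eqref{bracket} gives $\delta([x,b])=0$, so $[x,b]\in P(H)\subset A$.
Hence $[x,A]\subset A$. By Lemma \ref{step}, the image of
$A\langle x\rangle$ in $\Hb$ is finite dimensional, contrary to the
choice of $A$. This proves the first inequality in \eqref{ineq}.

For the second one, let $W\subset C$ be finite dimensional subspaces
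containing $1$ which generate $Z$ and $H$, respectively. Since $\Hb$ is
infinite dimensional, $C^n$ contains $n$ elements with linearly
independent images in $\Hb$. Write them in a basis of the free
$Z$-module $H$. Some $n\times n$ minor of the resulting matrix is
nonzero modulo $Z^+$, so these elements are linearly independent over
the domain $Z$. Therefore $\dim C^{2n}\ge n\dim W^n$ for all $n$.
\end{proof}

\begin{remark}
By Proposition \ref{noeth}, all these theorems hold for finitely
generated connected Hopf algebras whose growth is only assumed to be
slower than $e^{c\sqrt n}$ for every $c>0$. Finite generation cannot be
omitted. For example, the distribution algebra of $SL_2$ is connected,
cocommutative and of Gelfand--Kirillov dimension $0$. It has simple
modules of unbounded finite dimension, so it is not a finite module
over its center.
\end{remark}

\begin{remark}\label{open}
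By Theorem \ref{main1} and Lemma \ref{image}, the following statements
are equivalent:

(a) every connected Hopf algebra of polynomial growth has a large Hopf
center;

(b) every connected Hopf algebra $B$ of polynomial growth with
$\dim P(B)<\infty$ is finite dimensional.

We have not been able to prove (b) in general.
\end{remark}

\section{Proof of Theorem \ref{main1}}

We first construct central primitive elements. The description of
$P(B)$ in the next proof goes back to \cite{PP}.

\begin{proposition}\label{exist}
Let $B$ be a connected Hopf algebra of polynomial growth with
$\dim P(B)=\infty$. Then $B$ has a central primitive element which is
transcendental over $k$.
\end{proposition}

\begin{proof}
Write $P:=P(B)$. By the ascending chain condition, $u(P)$ is generated
by a finite subset of $P$. By Lemma \ref{count}, this subset generates
a finite dimensional Lie algebra $\g$. The PBW theorem shows that $\g$
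generates $P$ as a restricted Lie algebra. The normalizer of $\g$ in
$P$ is a restricted subalgebra containing $\g$, so $[P,\g]\subset\g$.
Consequently, the space
$$
\mathfrak z:=\{z\in P\mid [z,\g]=0\}
$$
has finite codimension in $P$. It commutes with $u(P)$, since $\g$
generates $u(P)$.

The algebra generated by $\mathfrak z$ is an infinite dimensional
commutative Hopf subalgebra. By the ascending chain condition it is
generated by finitely many elements of $\mathfrak z$, so one of them,
say $z$, is transcendental.

Let $D:=\ad z$. As $z$ is primitive, we have
$$
\delta(Dh)=(D\ot\id+\id\ot D)\,\delta(h),\qquad h\in B^+ .
$$
We show by induction on $n$ that every $h\in B_n^+$ is killed by a
power of $D$. This is clear for $n=0$. For $n\ge 1$ we have
$\delta(h)\in B_{n-1}^+\ot B_{n-1}^+$, so $\delta(h)$ is killed by
$(D\ot\id+\id\ot D)^N$ for some $N$. Then $D^Nh\in P$, and hence
$D^{N+1}h=0$.

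Since $B$ is finitely generated, there is a power $q$ of $p$ such that
$D^q=\ad(z^q)$ kills a set of generators. Thus $z^q$ is central,
primitive and transcendental.
\end{proof}

The second ingredient needs no assumption on growth.

\begin{proposition}\label{nilp}
Let $H$ be a finitely generated connected Hopf algebra. Then every
central primitive element $u$ of $\Hb$ is nilpotent.
\end{proposition}

\begin{proof}
Let $\rho:=(\id\ot\pi)\Delta:H\to H\ot\Hb$. By Lemma \ref{lift}, there
is $y\in H^+$ with
$$
\pi(y)=u,\qquad\rho(y)=y\ot 1+1\ot u,\qquad
t:=\Delta(y)-1\ot y\in H\ot Z .
$$
Let $D:=\ad y$. Since $\rho$ is an algebra map and $u$ is central, we
have $\rho D=(D\ot\id)\rho$. Define
$$
\phi(h):=\sum D(h_{(1)})S(h_{(2)}),\qquad h\in H .
$$
Then
$$
\rho(\phi(h))=\sum D(h_{(1)})S(h_{(4)})\ot\pi\bigl(h_{(2)}S(h_{(3)})\bigr)
=\phi(h)\ot 1 ,
$$
so $\phi(h)\in Z$ by Theorem \ref{free}(ii). Moreover, $\phi(1)=0$ and
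\begin{equation}\label{D}
D(h)=\sum\phi(h_{(1)})h_{(2)} .
\end{equation}

Choose generators $x_1,\dots,x_r$ of $H$ satisfying \eqref{tri}, and
put $M_0:=Z$ and $M_i:=Z+Zx_1+\dots+Zx_i$. The derivation $D$ vanishes
on $Z$, so it is $Z$-linear. By \eqref{tri} and \eqref{D}, it maps
$M_i$ into $M_{i-1}$. So if $q>r$ is a power of $p$, then
$\ad(y^q)=D^q$ kills all the $x_i$, and $y^q$ is central in $H$.

The element $1\ot y$ commutes with $t$, because $t\in H\ot Z$. Hence
$$
\Delta(y^q)=1\ot y^q+t^q\in 1\ot y^q+H\ot Z .
$$
Thus the space $N:=Z+ky^q$ satisfies the assumptions of Lemma
\ref{coideal}, and $y^q\in Z$. Since $\eps(y)=0$, we get
$u^q=\pi(y^q)=0$.
\end{proof}

Now let $H$ be as in Theorem \ref{main1}. Then $\Hb$ has polynomial
growth. If $P(\Hb)$ were infinite dimensional, Proposition \ref{exist}
would give a transcendental central primitive element of $\Hb$, which
Proposition \ref{nilp} rules out. Theorem \ref{main1} is proved.

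\end{document}
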